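# Truthful Candidate Selection in Euclidean Space: Random Dictator Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider facility location when the facility must be placed at one of finitely many candidates in $\mathbb R^d$. Each of $n$ strategic agents reports a point and wants a nearby candidate. The designer wants to minimize the sum of distances using a mechanism that is truthful in expectation. Feldman, Fiat and Golomb (EC 2016) showed that the best approximation ratio on the line is $2$, and left a gap between $2$ and $3$ in higher dimensions.

We obtain three results:

1. **Closing the gap.** For every $d\ge2$ the answer is $3-\frac2n$, the ratio of Random Dictator. This is the exact optimum for *each* candidate set that is not collinear and has no four points on a circle. For each such set, the deterministic optimum is $2n-1$. We assume no anonymity, continuity or measurability.
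2. **Predictions do not help.** On the same sets, a mechanism with finite robustness cannot beat $3-\frac2n$ even when it is given a correct prediction of the optimal candidate. The lower bound also holds for the maximum cost objective.
3. **The exceptional role of lines and grids.** Some geometric assumption is necessary. Collinear candidates admit ratio $2$, which is tight for even $n$. Orthogonal grids admit $1+\sqrt2$ in the plane and $\frac{43}{15}$ in every dimension.

## 1 Intro

A public facility can usually be built at only a few sites, and an election can choose only among those who run. Feldman, Fiat and Golomb [FFG16] studied this constraint within approximate mechanism design without money [PT13]. In their model the candidates are public points, the agents' locations are private, and a mechanism selects a lottery over candidates.

Without the constraint, the coordinate-wise median is truthful. Its ratio is at most $\sqrt2$ in the plane [Mei19] and below $1.55$ in every dimension [GJ25]. With the constraint, the median is usually unavailable, and rounding it to a candidate can destroy truthfulness. The standard alternative is *Random Dictator*, which selects the favorite candidate of a uniformly random agent. Its ratio is $3-\frac2n$ [AP17].

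On the line, the *spike* mechanism of [FFG16] improves this to the optimal ratio $2$. In $\mathbb R^d$, their bounds depend on what the agents report:

| Report | Lower bound in [FFG16] | Upper bound |
|---|---|---|
| Favorite candidate | $3-\frac2{d+1}$ | $3$ |
| Ranking of the candidates | $\frac73$ | $3$ |
| Exact location | $2$ | $3$ |

We know of no later improvement of these lower bounds in the Euclidean plane.

**Question 1.** *Can a truthful mechanism use Euclidean geometry to do better than Random Dictator?*

We show that it cannot, even in the plane and even with exact locations. This closes all three gaps. Moreover, the obstruction is present in almost every candidate set, however many candidates there are.

### 1.1 Our contribution

#### 1.1.1 Our results

Call a finite set $C\subset\mathbb R^d$ *generic* if it is not contained in a line and no four of its points lie on a circle.

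1. **The exact ratio.** For every generic $C$ and every $n\ge2$, the optimal truthful ratio is $3-\frac2n$, and the optimal deterministic ratio is $2n-1$ (Theorem 4.1). The proof needs only a weaker condition, which also covers regular polygons with an odd number of vertices.

2. **Predictions and maximum cost.** For generic $C$, finite robustness forces consistency at least $3-\frac2n$ (Theorem 5.1). For the maximum cost, the optimal ratio lies in $[3-\frac2n,3]$ (Theorem 5.2).

3. **Lines and grids.** If $C$ is an orthogonal grid with $d'$ nontrivial axes, a universally truthful mechanism achieves ratio $\min\{1+\sqrt{d'},\frac{43}{15}\}$ (Theorem 6.1). For example, the corners of a square admit ratio $1+\sqrt2$, while arbitrarily small generic perturbations of them require $3-\frac2n$.

#### 1.1.2 Our techniques

**Lower bound techniques.** We zoom in on a point that has three nearest candidates. Near that point, agents can have any cardinal preference over these three. If there are no other candidates, the bound $3-\frac2n$ can be deduced from Hylland's random dictatorship theorem [Hyl80, DPS07], although we have not seen this consequence recorded.

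That theorem does not apply to a general candidate set. The preferences form only a $d$-parameter family, and the mechanism may place a little probability on distant candidates to discourage lies. After zooming in, this probability acts as a payment made by all agents together.

Our main lemma shows that such a common payment is useless. We restrict the problem to an axis through two agents' reports. On this axis, their incentive constraints combine into a one-dimensional differential inequality. Letting the axis take every direction shows that the outcome depends only on the agents' favorites. We then carry the resulting dictator weights back to an ordinary profile.

**Upper bound techniques.** On a grid we vote separately along each axis, and compare the loss with the $\ell_1$ cost in those axes. The rank distribution is that of the spike mechanism [FFG16]. The comparison of $\ell_1$ with $\ell_2$ follows the usual analysis of the coordinate-wise median [Mei19]. For a dimension-free bound, we show that Random Dictator improves whenever the median is far from the optimum.

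### 1.2 Further Related Work

**Random dictatorship theorems.** Gibbard [Gib77] treats unrestricted ordinal preferences, and Hylland [Hyl80] treats unrestricted cardinal preferences; see also [DPS07]. Chatterji, Sen and Zeng [CSZ14] study restricted ordinal domains under stochastic dominance incentives, which are stronger than ours. Meir, Almagor, Michaely and Rosenschein [MAMR11] use a random dictatorship argument to prove a $3-\frac2n$ lower bound for strategyproof classification, where distances are Hamming distances.

**Characterization techniques.** Induction by merging two agents is standard [Sen01, TYZ20], as is the convexity of indirect utility [Roc87]. Jia [Jia26] also compares two agents' convex value functions, in order to prove continuity of deterministic unconstrained mechanisms.

**Other models.** Kanellopoulos and Voudouris [KV26] study two facilities with candidate locations, on the line and in general metric spaces. Agrawal et al. [ABG+22] introduced the prediction model that we use in Section 5.

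## 2 Conclusion and Future directions

Among candidate sets with no four points on a circle, the optimal worst-case ratio over all population sizes takes two values. It is $2$ for collinear sets and $3$ for all others.

Some symmetric sets remain unclassified. We do not know the exact ratio of the square, or whether the regular hexagon admits a ratio bounded away from $3$. It would also be interesting to know how much of the lower bound survives under approximate truthfulness.

### 2.1 Roadmap

Section 3 defines the model. Section 4 proves the main theorem, and Section 5 extends it to predictions and maximum cost. Section 6 treats lines and grids. Two elementary proofs appear in the appendices.

## 3 Preliminaries

Throughout, $C\subset\mathbb R^d$ is finite with $|C|\ge2$, the agents are $N=\{1,\dots,n\}$ with $n\ge2$, and $\|\cdot\|$ is the Euclidean norm. For a lottery $L$ on $C$, put
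$$\operatorname{cost}(x,L)=\sum_{c\in C}L(c)\|x-c\|.$$
We identify a candidate with the lottery that selects it surely.

**Definition 3.1 (Truthfulness).** A mechanism $f$ maps each profile $\mathbf x\in(\mathbb R^d)^n$ to a lottery on $C$. It is *truthful* if
$$\operatorname{cost}(x_i,f(\mathbf x))\le\operatorname{cost}(x_i,f(x_i',\mathbf x_{-i}))$$
for all $\mathbf x$, $i$ and $x_i'$. It is *universally truthful* if it is a fixed mixture of deterministic truthful mechanisms.

**Definition 3.2 (Approximation ratio).** Let $\operatorname{SC}(L)=\sum_i\operatorname{cost}(x_i,L)$ and $\operatorname{OPT}=\min_{c\in C}\operatorname{SC}(c)$. The ratio $\alpha(f)$ is the least $\alpha$ such that $\operatorname{SC}(f(\mathbf x))\le\alpha\operatorname{OPT}$ on every profile, or $\infty$ if there is none. Let $\alpha_n(C)$ be the infimum of $\alpha(f)$ over truthful $f$.

A truthful mechanism that receives favorites or rankings becomes a mechanism in our sense after fixing a tie-breaking rule. Our lower bounds therefore cover all three kinds of report.

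Call $f$ *unanimous* if $f(c,\dots,c)=c$ for every $c\in C$. A finite ratio implies unanimity, since these profiles have optimum zero. Let $T(z)$ be the set of candidates nearest to $z$, and let $V_c=\{z:T(z)=\{c\}\}$.

The following facts are standard.

**Proposition 3.3.**

1. *Random Dictator is truthful and has ratio at most $3-\frac2n$. A fixed dictator is truthful and has ratio at most $2n-1$.*
2. *Under a truthful mechanism, agents who share a location cannot gain by a joint misreport.*
3. *A truthful unanimous mechanism selects $c$ surely whenever all reports lie in $V_c$.*

*Proof.* (1) Truthfulness is immediate. Let $o$ be optimal and let $v_i$ be agent $i$'s favorite. Then $\|v_i-o\|\le2\|x_i-o\|$. Agent $i$ weakly prefers $v_i$ to $o$, so
$$\operatorname{SC}(v_i)\le\operatorname{OPT}+2(n-1)\|x_i-o\|.$$
Both bounds follow.

(2) Restore the true reports one at a time. No step increases the agents' common cost.

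(3) Start at $(c,\dots,c)$ and move the agents to their locations one at a time. Each can keep the outcome $c$ by not changing her report, and $c$ is her unique best lottery. ∎

We next state the geometric condition used in the proof. Two distinct candidates $a,b$ form a *Gabriel pair* if their midpoint $m$ satisfies $T(m)=\{a,b\}$.

Suppose that $a,b\in T(z)$ form a Gabriel pair, and let $\rho=\|z-a\|$. For $c\in T(z)$,
$$\|m-c\|^2=\|m-z\|^2+\rho^2-2\langle m-z,c-z\rangle.\tag{1}$$
Thus $\langle m-z,\cdot\rangle$ is maximized over $T(z)$ exactly at $a$ and $b$. In particular, $ab$ is an edge of $\operatorname{conv}T(z)$.

**Definition 3.4 (Rigid pair).** A Gabriel pair $\{a,b\}$ is *rigid* if, for some $z$, the set $T(z)$ is the vertex set of a planar convex polygon that has $ab$ as a side and no other side parallel to $ab$. The polygon must have at least three vertices. We call $z$ a *witness*.

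**Lemma 3.5.** *A closest pair of candidates is a Gabriel pair. If $C$ is generic, that pair is rigid.*

The proof is in Appendix A.

## 4 The Optimality Of Random Dictator Via Zooming In

**Theorem 4.1.** *Suppose that $C$ has a rigid pair, as every generic set does. Then*
$$\alpha_n(C)=3-\frac2n.$$
*The optimal ratio among deterministic truthful mechanisms is $2n-1$.*

**Intuition.** Random Dictator performs worst when $n-1$ agents are at $a$ and one agent barely prefers $b$. A better mechanism must give this lone dissenter less influence. A majority vote along the axis $ab$ does so, but it divides the agents by the whole bisector of $a$ and $b$. At a point with three nearest candidates, that bisector enters the cell of the third candidate. There it separates agents who agree on their favorite, and unanimity requires the vote to have no effect. The proof shows that this conflict affects every truthful mechanism.

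We first analyze a linear model, and then show that every truthful unanimous mechanism induces a rule in that model.

### 4.1 Analysis of the linear model

Fix $z$ with $|T(z)|\ge2$. Write $T=T(z)$, and let $\rho>0$ be the distance from $z$ to $T$. For $c\in C$ put $w_c=(c-z)/\|c-z\|$. For $e\in T$ define the open cone
$$K_e=\{\xi\in\mathbb R^d:\langle\xi,w_e\rangle>\langle\xi,w_c\rangle\text{ for all }c\in T\setminus\{e\}\}.$$
It is nonempty because it contains $w_e$.

In the linear model, a type is a vector $\xi\in\mathbb R^d$. An outcome is a pair $(y,t)\in\mathbb R^d\times\mathbb R$, and the utility is
$$u_\xi(y,t)=\langle\xi,y\rangle-t.$$
All agents pay the same amount $t$. A *rule* $F$ maps type profiles to outcomes. It is truthful if reporting one's type always maximizes one's utility. It is *unanimous* if it returns $(w_e,0)$ whenever all types lie in $K_e$.

**Lemma 4.2 (Only favorites matter).** *A truthful unanimous rule is constant on each product $K_{e_1}\times\dots\times K_{e_n}$.*

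*Proof.* We use induction on the number of agents. For one agent the statement is unanimity.

Choose distinct agents $i,j$, and fix every other report in one of the cones. Let $G(p,q)=(y(p,q),t(p,q))$ be the outcome when $i$ reports $p$ and $j$ reports $q$.

**Step 1: $G$ is constant on $K_e\times K_e$.** Applying truthfulness twice gives
$$u_\xi(G(\xi,\xi))\ge u_\xi(G(p,\xi))\ge u_\xi(G(p,q))\tag{2}$$
for all $\xi,p,q$, whatever the other reports are. Merging $i$ and $j$ therefore yields a truthful unanimous rule with one fewer agent. By induction, $G(\xi,\xi)$ equals a fixed outcome $\omega$ for all $\xi\in K_e$.

Let $p,q\in K_e$. By (2), the affine function
$$\xi\mapsto u_\xi(G(p,q))-u_\xi(\omega)$$
is nonpositive on $K_e$. It is nonnegative at $p$, because agent $i$ could obtain $\omega$ by reporting $q$. An affine function with a local maximum is constant, so this function is zero. Hence $G(p,q)=\omega$.

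**Step 2: moving $i$ within a cone does not change $j$'s utility.** Define
$$\Phi_p(q)=u_q(G(p,q))=\max_{q'}u_q(G(p,q')).$$
This is a finite convex function of $q\in\mathbb R^d$, and $y(p,q)$ is a subgradient at $q$.

Fix $p,p'\in K_e$ and put $\Delta=\Phi_{p'}-\Phi_p$. By Step 1, $\Delta$ vanishes on $K_e$. Agent $i$ of type $p$ cannot gain by reporting $p'$. Since the payment is common, $u_p(y,t)=u_q(y,t)-\langle q-p,y\rangle$, and her incentive constraint becomes
$$\Delta(q)\le\langle q-p,\;y(p',q)-y(p,q)\rangle.\tag{3}$$

Choose any direction $v$, and let $D(r)=\Delta(p+rv)$ for $r>0$. As a difference of finite convex functions, $D$ is locally Lipschitz. For almost every $r$,
$$D'(r)=\langle v,\;y(p',p+rv)-y(p,p+rv)\rangle.$$
Thus (3) gives $D(r)\le rD'(r)$ almost everywhere, so $D(r)/r$ is nondecreasing. It is zero for small $r$, since $K_e$ is open. Therefore $D\ge0$.

The direction was arbitrary, so $\Phi_{p'}\ge\Phi_p$ everywhere. Exchanging $p$ and $p'$ gives $\Phi_{p'}=\Phi_p$. By the same argument with $i$ and $j$ exchanged, the function
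$$\Psi_q(p)=u_p(G(p,q))$$
does not change when $q$ moves within a cone.

**Step 3: $G$ is constant on $K_e\times K_{e'}$.** All $p\in K_e$ give the same convex function $\Phi=\Phi_p$. Choose $q^*\in K_{e'}$ at which $\Phi$ is differentiable. For every $p\in K_e$,
$$y(p,q^*)=\nabla\Phi(q^*),\qquad t(p,q^*)=\langle q^*,\nabla\Phi(q^*)\rangle-\Phi(q^*).$$
Call this outcome $(y^*,t^*)$. By Step 2, for $p\in K_e$ and $q\in K_{e'}$,
$$\Psi_q(p)=\Psi_{q^*}(p)=\langle p,y^*\rangle-t^*.$$
The vector $y(p,q)$ is a subgradient of $\Psi_q$ at $p$, and $K_e$ is open. Hence $y(p,q)=y^*$, and then $t(p,q)=t^*$.

Since $i$ was arbitrary, we can move the agents within their cones one at a time without changing the outcome. ∎

We may now write $F[e_1,\dots,e_n]$ for the outcome on $K_{e_1}\times\dots\times K_{e_n}$.

**Lemma 4.3 (Dictator weights).** *Let $F$ be truthful and unanimous, and let $\{a,b\}\subseteq T$ be a Gabriel pair. If the agents in $S$ have favorite $b$ and the others have favorite $a$, then the outcome has the form*
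$$\bigl(w_a+g(S)(w_b-w_a),\,0\bigr),$$
*where $g(\emptyset)=0$ and $g(N)=1$. If $z$ witnesses that the pair is rigid, then*
$$g(S)=\sum_{i\in S}\lambda_i$$
*for numbers $\lambda_i$ that sum to $1$.*

*Proof.* Let $ee'$ be an edge of $\operatorname{conv}T$. Change one agent's favorite from $e$ to $e'$, and let the outcomes before and after be $\omega$ and $\omega'$. The affine function $\ell(\xi)=u_\xi(\omega')-u_\xi(\omega)$ is nonpositive on $K_e$ and nonnegative on $K_{e'}$.

Because $ee'$ is an edge, the closures of these cones share a nonempty relatively open subset of the hyperplane $(w_{e'}-w_e)^\perp$. So $\ell$ vanishes on that hyperplane. The change therefore leaves $t$ fixed and moves $y$ by a multiple of $w_{e'}-w_e$. Applying this to the edge $ab$, and using unanimity, proves the first claim.

Now let $z$ be a witness. When agent $i$ switches from $a$ to $b$, write the change in $y$ as $\kappa_i(w_b-w_a)$. In principle, $\kappa_i$ depends on the other favorites.

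Let an agent $j\ne i$ switch along a side $ee'$ other than $ab$, and consider the mixed difference of $y$ with respect to these two switches. Taking $i$'s difference first shows that it equals the change in $\kappa_i$ times $w_b-w_a$. Taking $j$'s difference first shows that it is a multiple of $w_{e'}-w_e$. These vectors are not parallel, so $\kappa_i$ does not change.

The sides other than $ab$ form a path through all of $T$. Hence $\kappa_i$ is a constant $\lambda_i$. Switching the members of $S$ one at a time gives the formula, and $\sum_i\lambda_i=g(N)=1$. ∎

**Remark 4.4.** The condition on parallel sides is needed here. Suppose that the $w_e$ are the vertices of a regular polygon of the form $\sum_l[-h_l,h_l]$, with one $h_l$ for each pair of parallel sides. For odd $n\ge3$, the rule
$$y=\sum_l h_l\operatorname{sign}\bigl(\operatorname{median}_i\langle\xi_i,h_l\rangle\bigr),\qquad t=0,$$
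adds up median votes along rotated axes. It is truthful and unanimous, and it ignores a lone dissenter.

### 4.2 Analysis in Euclidean space

Let $f$ be a truthful unanimous mechanism. Fix a Gabriel pair $\{a,b\}\subseteq T$ and a point $x^\circ\in V_a$. For a lottery $L$, put
$$y(L)=\sum_cL(c)w_c,\qquad \tau(L)=\sum_cL(c)\bigl(\|c-z\|-\rho\bigr).$$
Then $\|y(L)\|\le1$ and $\tau(L)\ge0$. Moreover, $\tau(L)=0$ exactly when $L$ is supported on $T$. For fixed $\xi$, Taylor expansion gives
$$k\bigl(\operatorname{cost}(z+\xi/k,L)-\rho\bigr)=k\tau(L)-\langle\xi,y(L)\rangle+O(1/k)\tag{4}$$
as $k\to\infty$, uniformly in $L$.

A *configuration* makes each agent either *near*, with a type $\xi_i\in\mathbb R^d$, or *parked*. At scale $k$, a near agent reports $z+\xi_i/k$, and a parked agent reports $x^\circ$. Let $L_k$ be the lottery that $f$ returns.

Fix a nonprincipal ultrafilter on the positive integers, and take all limits in $k$ along it. Every bounded sequence then has a limit, and limits preserve linear inequalities.

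**Lemma 4.5 (The limit rule).** *For each configuration, the limits $L=\lim L_k$ and $t=\lim k\tau(L_k)$ are finite, with $t\ge0$ and $L$ supported on $T$. On configurations with no parked agents, $F=(y(L),t)$ is a truthful unanimous rule.*

*Proof.* If $\xi\in K_e$, then $z+\xi/k\in V_e$ for all large $k$. First give every near agent the type $w_a$. By Proposition 3.3(3), the outcome is then $a$ for large $k$, so $\tau=0$.

Restore the actual types one at a time. By truthfulness and (4), restoring $\xi_i$ increases $k\tau$ by at most $2\|\xi_i\|+O(1/k)$. Thus $k\tau(L_k)$ is bounded. It follows that $t$ is finite and that $\tau(L)=0$.

Substituting (4) into the incentive constraints of $f$ and taking limits proves that $F$ is truthful. Proposition 3.3(3) proves that it is unanimous. ∎

The rule $F$ does not depend on the choice of $a,b$ or $x^\circ$. Let $g$ be its function from Lemma 4.3. Put
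$$x_s=\frac{a+b}{2}+s(b-a).$$
Because $\{a,b\}$ is a Gabriel pair, all sufficiently small $s>0$ satisfy
$$\|x_s-b\|<\|x_s-a\|<\|x_s-c\|\qquad\text{for every }c\in C\setminus\{a,b\}.\tag{5}$$

**Lemma 4.6 (Returning to an ordinary profile).** *Let $S\ne\emptyset$ and let $s$ satisfy (5). If the agents in $S$ report $x_s$ and the others report $x^\circ$, then $f$ selects $b$ with probability at least $g(S)$.*

*Proof.* Let $v=(w_b-w_a)/\|w_b-w_a\|^2$. By (1), a sufficiently large positive multiple $\zeta$ of $\frac{a+b}2-z$ satisfies
$$\langle\zeta,w_b-w_a\rangle=0,\qquad \langle\zeta+\theta v,w_a-w_c\rangle\ge1$$
for all $|\theta|\le1$ and $c\in T\setminus\{a,b\}$. Fix $\varepsilon\in(0,1)$ and set
$$\xi=\zeta+\varepsilon v\in K_b,\qquad \xi'=\zeta-v\in K_a,\qquad B=\max_{c\in T}\langle\xi',w_a-w_c\rangle\ge1.$$
The constant $B$ does not depend on $\varepsilon$.

For a limit outcome $(L,t)$, put $\beta=t+L(T\setminus\{a,b\})$. The loss of a type $\eta$ relative to selecting $a$ is
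$$\operatorname{loss}_\eta=t+\sum_{c\in T}L(c)\langle\eta,w_a-w_c\rangle.$$
Our choices give
$$\operatorname{loss}_\xi\ge\beta-\varepsilon,\qquad L(b)\le\operatorname{loss}_{\xi'}\le L(b)+B\beta.\tag{6}$$

Consider the configurations in which the members of $S$ have type $\xi$, while each other agent has type $\xi'$ or is parked. For large $k$, the members of $S$ can obtain $a$ by jointly reporting it. Proposition 3.3(2) and (4) give $\operatorname{loss}_\xi\le0$. Hence $\beta\le\varepsilon$ in every such configuration.

Start with nobody parked. By Lemma 4.3,
$$y(L)=w_a+g(S)(w_b-w_a).$$
Taking the inner product with $\zeta$ shows that $L$ is supported on $\{a,b\}$. Thus $L(b)=g(S)$.

Now park the agents outside $S$ one at a time. An agent at $z+\xi'/k$ cannot gain by reporting $x^\circ$, so each step weakly increases $\operatorname{loss}_{\xi'}$. By (6), the probability of $b$ falls by at most $B\varepsilon$ per step. The final limit lottery $L^\varepsilon$ therefore satisfies
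$$L^\varepsilon(b)\ge g(S)-nB\varepsilon,\qquad L^\varepsilon(C\setminus\{a,b\})\le\varepsilon.$$

This lottery is a limit of lotteries that $S$ can obtain by joint reports while everyone else reports $x^\circ$. Let $L^*$ be the outcome in the statement, and let $h=\|x_s-a\|-\|x_s-b\|>0$. By (5) and Proposition 3.3(2),
$$
\begin{aligned}
\|x_s-a\|-hL^*(b)
&\le\operatorname{cost}(x_s,L^*)\\
&\le\operatorname{cost}(x_s,L^\varepsilon)\\
&\le\|x_s-a\|-h\bigl(g(S)-nB\varepsilon\bigr)+\varepsilon\operatorname{diam}(C).
\end{aligned}
$$
Letting $\varepsilon\to0$ gives $L^*(b)\ge g(S)$. ∎

*Proof of Theorem 4.1.* The upper bounds are Proposition 3.3(1). For the lower bounds, we may assume that $f$ has a finite ratio and is therefore unanimous.

First let $\{a,b\}\subseteq T(z)$ be any Gabriel pair, and scale so that $\|a-b\|=1$. Let $0<|S|<n$. Place the members of $S$ at $x_s$ and all other agents at $x^\circ=a$. Then
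$$\operatorname{SC}(a)=|S|\left(\tfrac12+s\right),\qquad \operatorname{SC}(b)=|S|\left(\tfrac12-s\right)+n-|S|.$$
For small $s$, these formulas and (5) show that $a$ is optimal. Applying Lemma 4.6 and letting $s\to0$ gives
$$\alpha(f)\ge1+2g(S)\,\frac{n-|S|}{|S|}.\tag{7}$$

Now take a rigid pair and its witness. By Lemma 4.3, some agent has $\lambda_i\ge1/n$. With $S=\{i\}$, inequality (7) gives $\alpha(f)\ge3-\frac2n$.

If $f$ is deterministic, every limit lottery is a point mass. Each $\lambda_i=g(\{i\})$ is then $0$ or $1$, so some $\lambda_i=1$. Inequality (7) gives $\alpha(f)\ge2n-1$. ∎

## 5 Learning Augmented Mechanisms And The Maximum Cost

**Output predictions.** In the model of [ABG+22], the mechanism also receives a prediction $\hat o\in C$ of an optimal candidate. It must be truthful for each fixed prediction. Its *consistency* is its ratio when the prediction is correct, and its *robustness* is its ratio over all predictions.

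**Theorem 5.1.** *If $C$ is generic, every truthful mechanism with finite robustness has consistency at least $3-\frac2n$.*

*Proof.* Choose a rigid pair $\{a,b\}$ and fix the prediction $\hat o=a$. The resulting mechanism is truthful, and it is unanimous because its robustness is finite. Candidate $a$ is optimal in all the profiles used to prove (7). The prediction is therefore correct on them, and the lower bound applies to consistency. ∎

Random Dictator ignores the prediction, yet it is optimal in both parameters among mechanisms with finite robustness.

**Maximum cost.** Here the objective is $\mathbb E\max_i\|x_i-Y\|$, where $Y$ is the selected candidate.

**Theorem 5.2.** *If $C$ is generic, the optimal truthful ratio for the maximum cost lies in $[3-\frac2n,3]$.*

*Proof.* A dictator's favorite is within twice the optimal cost of an optimal candidate. This gives the upper bound.

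A finite ratio again implies unanimity. Take a closest pair $\{a,b\}$, scaled to distance $1$, and its witness. Choose $i$ with $\lambda_i\le1/n$. Place agent $i$ at
$$x^\circ=a+\left(\tfrac12-s\right)(a-b),$$
and place everyone else at $x_s$. Since $\{a,b\}$ is a closest pair, $x^\circ\in V_a$.

Candidate $a$ has maximum cost $\frac12+s$, and $b$ has maximum cost $\frac32-s$. By (5), all other candidates cost more than $a$. Lemma 4.6 shows that $b$ is selected with probability at least $1-\frac1n$. Letting $s\to0$ gives the ratio $1+2(1-\frac1n)$. ∎

## 6 Escaping The Lower Bound On Lines And Grids

**Definition (Orthogonal grid).** A candidate set is an *orthogonal grid* if it equals $C_1\times\dots\times C_d$ in some orthonormal coordinates. Let $d'$ be the number of factors that contain more than one point. Collinear sets are exactly the grids with $d'=1$.

The agents may still lie anywhere in $\mathbb R^d$.

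**Theorem 6.1.** *Every orthogonal grid admits a universally truthful mechanism with ratio at most*
$$\min\left\{1+\sqrt{d'},\ \frac{43}{15}\right\}.$$
*If $C$ is collinear and $n$ is even, then $\alpha_n(C)=2$.*

Define
$$\varphi(\mu)=\frac{\mu}{2(1-\mu)}\quad\text{for }\mu\le\tfrac12,\qquad \varphi(\mu)=1-\varphi(1-\mu)\quad\text{for }\mu\ge\tfrac12.$$
This function increases from $0$ to $1$. It satisfies
$$\varphi(\mu)(1-\mu)\le\mu/2.\tag{8}$$
Indeed, (8) is an equality for $\mu\le\frac12$, and otherwise it reduces to $(2\mu-1)^2\ge0$.

**Algorithm 1: Coordinate-wise spike**

1. For each agent $i$ and coordinate $l$, let the vote $v_{il}$ be the point of $C_l$ nearest to $x_{il}$. Break ties downward.
2. Draw a rank $R\in\{1,\dots,n\}$ with $\Pr[R\le j]=\varphi(j/n)$.
3. In each coordinate, return the $R$-th smallest vote.

*Proof of Theorem 6.1.* Fix the rank and the other agents' reports. The values that an agent can obtain in coordinate $l$ form the intersection of $C_l$ with an interval. Her true vote obtains a value in that set nearest to $x_{il}$. Truthful reporting thus minimizes every coordinate distance, so the mechanism is universally truthful.

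Let $o$ be optimal and let $Y$ be the output. A *gap* $I$ is an interval between consecutive points of one factor $C_l$. Let $\mu_I$ be the fraction of votes on the side of $I$ opposite to $o_l$. The output lies on that side with probability $\varphi(\mu_I)$.

Walk from $o$ to $Y$, crossing one gap at a time. Crossing $I$ does not increase the distance of an agent whose vote lies beyond $I$. It increases every other agent's distance by at most the length $|I|$. By (8),
$$
\mathbb E\operatorname{SC}(Y)-\operatorname{OPT}
\le n\sum_I\varphi(\mu_I)(1-\mu_I)|I|
\le\frac n2\sum_I\mu_I|I|
=\frac12\sum_i\|v_i-o\|_1.
$$
The vector $v_i-o$ has at most $d'$ nonzero coordinates, and $\|v_i-o\|\le2\|x_i-o\|$. The last expression is therefore at most $\sqrt{d'}\operatorname{OPT}$. This proves the bound $1+\sqrt{d'}$. Appendix B proves the bound $\frac{43}{15}$.

For the lower bound, let $z$ be the midpoint of a closest pair $\{a,b\}$, and choose $S$ with $|S|=n/2$. Exchanging $a$ with $b$ and $S$ with its complement replaces $g(S)$ by $1-g(S)$. We may thus assume that $g(S)\ge\frac12$. Inequality (7), which does not require rigidity, gives $\alpha(f)\ge2$. ∎

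## Appendix A: Missing proof from Section 3

*Proof of Lemma 3.5.* Let $\{a,b\}$ be a closest pair, with distance $D$ and midpoint $m$. For every other candidate $c$,
$$\|m-c\|^2=\tfrac12\|c-a\|^2+\tfrac12\|c-b\|^2-\tfrac14D^2\ge\tfrac34D^2.$$
So $\{a,b\}$ is a Gabriel pair.

Let $H$ be its perpendicular bisector. For $c\notin\{a,b\}$, the affine function
$$h_c(x)=\|x-c\|^2-\|x-a\|^2$$
is positive at $m$. If $c$ lies on the line $ab$, then $h_c$ is constant on $H$. Otherwise, the unique zero of $h_c$ in $H$ nearest to $m$ is the circumcenter $z_c$ of the triangle $abc$.

Suppose that $C$ is generic. Among the candidates off the line $ab$, choose $c$ minimizing $\|z_c-m\|$, and put $z=z_c$. Note that $z\ne m$.

Suppose that $h_{c'}(z)\le0$ for some $c'\notin\{a,b\}$. Then the segment $[m,z]$ contains a zero of $h_{c'}$. By minimality, this zero is $z$, and $z=z_{c'}$. Both $c$ and $c'$ therefore lie in the plane through $a,b,z$, on the circle centered at $z$ through $a$ and $b$. Genericity forces $c'=c$.

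Hence $T(z)=\{a,b,c\}$. A triangle has no parallel sides, so $z$ is a witness. ∎

## Appendix B: Missing analysis from Section 6

*Proof of the bound $\frac{43}{15}$.* With probability $\frac1{15}$, return the coordinate-wise median $y$ of the votes, using rank $\lceil n/2\rceil$. Otherwise, run Random Dictator. This mechanism is universally truthful.

Translate so that an optimal candidate is $0$. Put $r_i=\|x_i\|$ and $\bar r=\operatorname{OPT}/n$. In the expectations below, $i$ and $j$ are independent uniformly random agents. The median has average cost at most $\bar r+\|y\|$.

We first show that
$$\mathbb E\min\{r_i,r_j\}\ge\|y\|/8.\tag{9}$$
Assume that $y\ne0$. In each coordinate $l$, at least half the agents satisfy $|x_{il}|\ge|v_{il}|/2\ge|y_l|/2$. Define
$$\sigma_i=\frac1{\|y\|^2}\sum_{l:\ |x_{il}|\ge|y_l|/2}y_l^2\in[0,1].$$
Then $\mathbb E\sigma_i\ge\frac12$ and $r_i\ge\frac12\|y\|\sqrt{\sigma_i}$. Consequently, $\min\{r_i,r_j\}\ge\frac12\|y\|\sigma_i\sigma_j$, which proves (9).

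Write $x_i=r_i\hat x_i$, where $\hat x_i$ is a unit vector. The triangle inequality gives
$$\|x_i-x_j\|\le r_i+r_j-\min\{r_i,r_j\}\bigl(2-\|\hat x_i-\hat x_j\|\bigr).$$
Two independent, identically distributed unit vectors have expected squared distance at most $2$. Their expected distance is thus at most $\sqrt2$. This remains true after conditioning on $r_i,r_j>s$. Integrating over $s$ yields
$$\mathbb E\bigl[\min\{r_i,r_j\}\|\hat x_i-\hat x_j\|\bigr]\le\sqrt2\,\mathbb E\min\{r_i,r_j\}.$$

Since $\|x_i-v_i\|\le r_i$, the average cost of Random Dictator is at most
$$\bar r+\mathbb E\|x_i-x_j\|\le3\bar r-\frac{2-\sqrt2}{8}\|y\|\le3\bar r-\frac{\|y\|}{14}.$$
The mixture therefore has average cost at most
$$\frac1{15}\bigl(\bar r+\|y\|\bigr)+\frac{14}{15}\left(3\bar r-\frac{\|y\|}{14}\right)=\frac{43}{15}\bar r.\qquad∎$$
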